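\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareTextFontCommand{\emph}{\bfseries\em}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}

\title[Values of cohomological field theories]{Not every class on the moduli space of stable curves is a value of a cohomological field theory}
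\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that cohomological field theories do not exhaust the cohomology of $\Mb_{g,n}$. For $g\geq 3$ and $2g+n\geq 24$, we exhibit a non-zero tautological class which pairs to zero with all values of all cohomological field theories of finite rank. Odd states are allowed, and neither semisimplicity nor a unit is assumed. In particular, the class of the bielliptic locus in $\Mb_{12}$ is not a linear combination of such values. In genus at most one, on the other hand, every class is a value. Our main tool is the pullback via clutching maps to products of moduli spaces of genus one curves.

As an application, we obtain identities among the Gromov--Witten invariants of an arbitrary smooth projective variety whose underlying tautological classes do not vanish.
\end{abstract}

\maketitle
\tableofcontents

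\section{Introduction}\label{sec:intro}

Let $\Mb_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ markings. A \emph{cohomological field theory} (CohFT), in the sense of Kontsevich and Manin \cite{KM94}, consists of a finite dimensional $\Z/2$-graded vector space $V$ with a non-degenerate pairing and of maps
\[
\Omega_{g,n}:V^{\otimes n}\longrightarrow \HH^*(\Mb_{g,n})
\]
which are compatible with the pullbacks to the boundary divisors. We recall the axioms in Section~\ref{sec:cohft}. The classes $\Omega_{g,n}(v_1,\dots,v_n)$ will be called the \emph{values} of $\Omega$. The guiding example is the Gromov--Witten theory of a smooth projective variety.

A basic problem about these axioms is to decide which classes can occur as values. By Teleman's classification \cite{Tel12}, the values of a semisimple CohFT with unit lie in the tautological ring $\RH^*(\Mb_{g,n})$. Levine and Pandharipande \cite{LP09} conjectured the same for all Gromov--Witten classes. The axioms alone do not imply this. Pandharipande and Zvonkine \cite{PZ19} proved that a class which vanishes on all boundary divisors is a value, subject to a parity condition, and in this way they realized the class of the discriminant modular form in $\HH^{11}(\Mb_{1,11})$. This leaves the question whether the axioms restrict the possible values at all:
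\begin{center}
\textit{Is every class in $\HH^*(\Mb_{g,n})$ a value of some CohFT?}
\end{center}
Dually, one asks whether the modular operad $\HH_*(\Mb_{g,n})$ acts faithfully on the collection of its finite dimensional algebras. The analogous question for Jacobi diagrams and semisimple Lie superalgebras has a negative answer by a theorem of Vogel \cite{Vog11}. For CohFTs, to our knowledge, no class had been excluded.

In this text, we answer the question in the negative. Cohomology is taken with complex coefficients. We call a class $\alpha\in\HH^*(\Mb_{g,n})$ \emph{invisible} if
\begin{equation}\label{eq:invisible}
\int_{\Mb_{g,n}}\alpha\cdot\Omega_{g,n}(v_1,\dots,v_n)=0
\end{equation}
for every CohFT $\Omega$ over every field containing $\C$ and for all vectors $v_i$. A class which pairs non-trivially with an invisible class is not a linear combination of values.

\subsection{Outline of the strategy}
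A stable graph $\Gamma$ determines a clutching morphism
\[
\xi_\Gamma:\prod_{v\in V(\Gamma)}\Mb_{g(v),n(v)}\longrightarrow\Mb_{g,n}.
\]
We use graphs all of whose vertices have genus one. The cusp forms of weight $r+1$ for $\mathrm{SL}_2(\Z)$ give a subspace $S_r\subset\HH^r(\Mb_{1,r})$, whose elements we call \emph{cusp classes}. Integrating a CohFT against a basis $x,y$ of $S_{11}$ produces two multilinear forms $X,Y$ on $V$.

The symmetric square of the Galois representation $S_{11}$ dies when two curves of genus one are glued at one point. Writing $\circ$ for the contraction of one pair of slots, we obtain three quadratic equations
\[
X\circ X=0,\qquad Y\circ Y=0,\qquad X\circ Y=-Y\circ X.
\]
Over a field, the first two equations say that $X$ and $Y$ are built from isotropic subspaces of $V^*$. The third one then confines $X\circ Y$ to the intersection of these subspaces, so that any further contraction of $X\circ Y$ is zero. This last conclusion has no counterpart in the cohomology of $\Mb_{g,n}$. The class obtained by gluing $x$ to $y$ at several points is not zero, because it meets the bielliptic locus.

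The relation between bielliptic curves and cusp classes is due to Graber and Pandharipande \cite{GP03} in genus two. It was extended to higher genus by van Zelm \cite{vZ18} and to higher weight in \cite{ACC+25}. Petersen and Tommasi \cite{PT14,Pet16} showed that the tautological ring of $\Mb_{2,20}$ is not Gorenstein, and Canning \cite{Can24} extended this to $g\geq 2$, $2g+n\geq24$ by gluing and pairing with bielliptic cycles. Our invisible classes are of the kind used in these works, where they are shown to be orthogonal to tautological classes. The new point is that for $g\geq 3$ they are orthogonal to all values of all CohFTs, including the non-tautological values.

\subsection{Main results}
Our basic vanishing result is the following.

\begin{thm}\label{thm:cusp}
Let $\Gamma$ be a stable graph with at least two edges, all of whose vertices have genus one. For any cusp classes $s_v\in S_{n(v)}$, the class $\xi_{\Gamma*}\big(\bigotimes_v s_v\big)$ is invisible.
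\end{thm}

Let $\Bb_{g,2m}\subset\Mb_{g,2m}$ be the \emph{bielliptic locus}. It is the closure of the locus of smooth curves with an involution which has a quotient of genus one and exchanges the markings $i$ and $m+i$ for $1\leq i\leq m$.

\begin{thm}\label{thm:biell}
Let $g\geq3$ and $m\geq 0$. Assume that $g+m=12$, or that $g+m\geq16$ is even. Then $[\Bb_{g,2m}]$ is not a linear combination of values of CohFTs.
\end{thm}

For example, this applies to the bielliptic class in $\HH^{22}(\Mb_{12})$. By further gluing, we reach all but finitely many pairs $(g,n)$ with $g\geq3$.

\begin{thm}\label{thm:main}
Let $g\geq3$ and $2g+n\geq24$. There exist an invisible class $\alpha\in\RH^*(\Mb_{g,n})$ and an algebraic class $\gamma\in\HH^*(\Mb_{g,n})$ such that $\int\alpha\cdot\gamma\neq0$. In particular, the values of all CohFTs together span a proper subspace of $\HH^*(\Mb_{g,n})$.
\end{thm}

Some lower bound on the genus is necessary. The next statement follows from \cite{PZ19} and the Givental group action.

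\begin{prop}\label{prop:positive}
The values of complex CohFTs with unit form a subalgebra of $\HH^*(\Mb_{g,n})$ which contains $\RH^*(\Mb_{g,n})$. For $g\leq1$, this subalgebra is all of $\HH^*(\Mb_{g,n})$.
\end{prop}

We do not decide whether every class is a value in genus two, or for the finitely many pairs with $g\geq 3$ and $2g+n<24$. Example~\ref{exa:two} shows why our argument stops at genus three.

\subsection{Applications}
For a smooth projective variety $W$ and $\beta\in\HH_2(W,\Z)$, we write $\Omega^W_{g,n,\beta}$ for the Gromov--Witten classes. A linear combination of decorated strata which vanishes in cohomology gives, by the splitting axiom, an identity among the Gromov--Witten invariants of every $W$. Examples are the relations of \cite{PPZ15} and \cite{CKPPPS26}. Invisible classes give such identities without being zero.

\begin{cor}\label{cor:GW}
Let $\alpha\neq0$ be the tautological class of Theorem~\ref{thm:main}, and let $\pi:\Mb_{g,n+m}\to\Mb_{g,n}$ be the forgetful map. For every smooth projective variety $W$ and every $\beta$, we have
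\[
\int_{\Mb_{g,n+m}}\pi^*\alpha\cdot\Omega^W_{g,n+m,\beta}(v_1,\dots,v_n,w_1,\dots,w_m)=0
\]
for all $v_i\in\HH^*(W)$ and all $w_j\in\HH^{\mathrm{even}}(W)$.
\end{cor}

The class $\alpha$ is orthogonal to the tautological ring, so these identities are predicted by the conjecture of Levine and Pandharipande. We prove them unconditionally, but we do not prove the conjecture itself.

\section{Background}\label{sec:background}

In this section, we first fix our conventions on CohFTs and record which operations preserve invisibility. Then we recall minimal classes and the cusp classes in genus one.

\subsection{Cohomological field theories}\label{sec:cohft}
Let $K$ be a field containing $\C$. Let $V$ be a finite dimensional $\Z/2$-graded $K$-vector space with an even, supersymmetric and non-degenerate bilinear form $\eta$. We write the inverse of $\eta$ as $\sum\eta^{ij}e_i\otimes e_j$ in a homogeneous basis. It defines the pairing
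\[
\eta^\vee(\varphi,\varphi')=\sum\eta^{ij}\varphi(e_i)\varphi'(e_j)
\]
on $V^*$. Bold letters denote tuples of vectors.

\begin{df}
A \emph{CohFT} over $K$ on $(V,\eta)$ is a collection of even linear maps $\Omega_{g,n}:V^{\otimes n}\to\HH^*(\Mb_{g,n})\otimes K$, for $2g-2+n>0$, with the following properties.
\begin{itemize}
\item[(i)] The map $\Omega_{g,n}$ is equivariant for the symmetric group, with the Koszul sign rule.
\item[(ii)] For the clutching map $\xi$ of a separating edge,
\[
\xi^*\Omega_{g,n}(\bv,\bw)=\sum\eta^{ij}\,\Omega_{g_1,n_1+1}(\bv,e_i)\otimes\Omega_{g_2,n_2+1}(e_j,\bw).
\]
\item[(iii)] For the clutching map $\xi$ of a loop,
\[
\xi^*\Omega_{g,n}(\bv)=\sum\eta^{ij}\,\Omega_{g-1,n+2}(\bv,e_i,e_j).
\]
\end{itemize}
A \emph{unit} is an even vector $\mathbf 1$ such that $\Omega_{g,n+1}(\bv,\mathbf1)=\pi^*\Omega_{g,n}(\bv)$ and $\Omega_{0,3}(v,w,\mathbf1)=\eta(v,w)$.
\end{df}

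No unit is assumed before Section~\ref{sec:positive}.

\subsection{Correlators}
The \emph{correlator} of a class $\alpha\in\HH^*(\Mb_{g,n})$ is the multilinear form $\Omega[\alpha]$ on $V$ given by the left hand side of \eqref{eq:invisible}. If $\alpha$ is homogeneous, then $\Omega[\alpha]$ has the same parity as $\alpha$. For homogeneous classes and vectors, the projection formula turns (ii) and (iii) into
\begin{align}
\Omega[\xi_*(\alpha\otimes\alpha')](\bv,\bw)&=\pm\,\eta^\vee\big(\Omega[\alpha](\bv,-),\,\Omega[\alpha'](-,\bw)\big),\label{eq:sep}\\
\Omega[\xi_*\alpha](\bv)&=\sum\eta^{ij}\,\Omega[\alpha](\bv,e_i,e_j).\label{eq:loop}
\end{align}
The Koszul rule only contributes an overall sign to \eqref{eq:sep}, because all basis vectors $e_i$ which give a non-zero term have the same parity. This sign will play no role.

\begin{lm}\label{lm:ideal}
Let $\alpha\in\HH^*(\Mb_{g,n})$ be a homogeneous invisible class.
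\begin{enumerate}
\item If a vertex of $\Gamma$ is decorated by $\alpha$ and the other vertices by arbitrary classes, then the pushforward under $\xi_\Gamma$ is invisible.
\item We have $\Omega[\pi^*\alpha](\bv,w_1,\dots,w_m)=0$ for every CohFT and all even vectors $w_j$, where $\pi$ forgets the last $m$ markings.
\item If $n=0$ and $\alpha$ has even degree, then $\pi^*\alpha\in\HH^*(\Mb_{g,1})$ is invisible.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) follows from \eqref{eq:sep} and \eqref{eq:loop} by gluing one edge at a time.

For (2), we may assume by polarization that all $w_j$ are equal to an even vector $w$. We use the usual shift of a CohFT (cf.\ \cite{PPZ15}),
\[
\Omega^t_{g,n}(\bv)=\sum_{m\geq0}\frac{t^m}{m!}\,\pi_*\Omega_{g,n+m}(\bv,w,\dots,w).
\]
The forgetful map is flat. Its base change along a clutching map is covered birationally by the clutching maps which distribute the $m$ additional markings over the vertices. Hence $\Omega^t$ satisfies (i)--(iii), and it is a CohFT over the field $K(\!(t)\!)$. So $\Omega^t[\alpha]=0$, and we take the coefficient of $t^m$.

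In (3), the linear form $\Omega[\pi^*\alpha]$ vanishes on even vectors by (2), and on odd vectors because it is even.
\end{proof}

\subsection{Minimal classes and cusp classes}
Following \cite{PZ19}, we call a class \emph{minimal} if its pullback under the clutching map of every one-edge graph is zero. By \cite[Corollaire~8.2.8]{Del74}, there is an exact sequence
\begin{equation}\label{eq:deligne}
\bigoplus_\Gamma\HH^{k-2}(\Mb_\Gamma)\xrightarrow{\ \sum\xi_{\Gamma*}\ }\HH^k(\Mb_{g,n})\longrightarrow W_k\HH^k(\M_{g,n})\longrightarrow0,
\end{equation}
where $\Gamma$ runs over the one-edge graphs and $\Mb_\Gamma$ is the domain of $\xi_\Gamma$. Thus integration against a minimal class factors through $W_k\HH^k(\M_{g,n})$.

For $r\geq2$, let $S_r\subset\HH^*(\Mb_{1,r})$ be the subspace on which the symmetric group acts by the sign character. We put $S_1=0$. We fix an isomorphism $\overline{\Q}_\ell\simeq\C$, so that the absolute Galois group of $\Q$ acts on all our cohomology groups. We need the following facts.
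\begin{itemize}
\item The space $S_r$ is the realization of the motive of cusp forms of weight $r+1$ for $\mathrm{SL}_2(\Z)$ \cite{CF06}. It lies in $\HH^{r,0}\oplus\HH^{0,r}$. It is non-zero exactly when $r=11$ or when $r\geq15$ is odd, and $\dim S_{11}=2$.
\item There is a decomposition $S_r=\bigoplus_fS_f$ over the normalized eigenforms of weight $r+1$, where $S_f$ is the two-dimensional Galois representation attached to $f$ \cite{Del71}. The $S_f$ are irreducible \cite{Rib77} and pairwise non-isomorphic. The two Hodge--Tate weights of $S_f$ differ by $r$.
\end{itemize}

\begin{lm}\label{lm:minimal}
If all vertices of $\Gamma$ have genus one and $s_v\in S_{n(v)}$, then $\xi_{\Gamma*}\big(\bigotimes_vs_v\big)$ is minimal. In particular, cusp classes are minimal.
\end{lm}

\begin{proof}
We have $\dim\Mb_{1,r}=r$. So a class of type $(r,0)$ or $(0,r)$ pulls back to zero on every boundary divisor, and its product with any $\psi$-class vanishes. By the excess intersection formula for boundary strata \cite[Appendix~A]{GP03}, the pullback of $\xi_{\Gamma*}\big(\bigotimes_v s_v\big)$ to a boundary divisor is a sum of terms in each of which some $s_v$ is either multiplied by a $\psi$-class or pulled back to a boundary divisor. All these terms vanish.
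\end{proof}

\section{Gluing two cusp classes}\label{sec:genus2}

In this section, we determine the relations which cusp classes satisfy after they are glued at one point. The input is Petersen's computation of the cohomology of the symplectic local systems $\mathbb V_{a,b}$ on $\mathcal A_2$. We say that a Galois representation is \emph{of Tate type} if all its irreducible constituents are powers of the cyclotomic character.

\begin{lm}[cf.\ \cite{PT14,Pet16}]\label{lm:tate}
For even $k$, the representation $W_k\HH^k(\M_{2,n})$ is of Tate type.
\end{lm}

\begin{proof}
The space $\M_{2,n}$ is open in the $n$-th fiber power $p:\mathcal C^n\to\M_2$ of the universal curve. Hence $W_k\HH^k(\M_{2,n})$ is a quotient of $W_k\HH^k(\mathcal C^n)$. By the Leray spectral sequence, it suffices to consider the weight $k$ parts of the groups $\HH^j(\M_2,R^{k-j}p_*\C)$.

The sheaf $R^{k-j}p_*\C$ is a sum of Tate twists of local systems $\mathbb V_{a,b}$ with $a+b\equiv k-j\pmod2$. If $a+b$ is odd, the hyperelliptic involution acts by $-1$ and there is no cohomology. So $j$ is even. The coarse space of $\M_2$ is affine of dimension three, which leaves $j=0$ and $j=2$.

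For $j=0$, only Tate twists of the trivial local system contribute. For $j=2$, we use that $\M_2$ is open in $\mathcal A_2$. The lowest weight part of $\HH^2(\M_2,\mathbb V_{a,b})$ is therefore a quotient of that of $\HH^2(\mathcal A_2,\mathbb V_{a,b})$. Up to a Tate twist, the latter group is dual to $\HH^4_c(\mathcal A_2,\mathbb V_{a,b})$, which is of Tate type for all $a,b$ by \cite[Theorem~2.1]{Pet15}.
\end{proof}

\begin{prop}\label{prop:relation}
Let $f,f'$ be eigenforms of weights $r+1$ and $r'+1$, and let
\[
\xi:\Mb_{1,r}\times\Mb_{1,r'}\longrightarrow\Mb_{2,r+r'-2}
\]
glue one marking of each factor. The bilinear map $(s,s')\mapsto\xi_*(s\otimes s')$ on $S_f\times S_{f'}$ is zero if $f\neq f'$, and it is alternating if $f=f'$.
\end{prop}

\begin{proof}
Put $k=r+r'$ and $n=k-2$. Then $k$ is even, and $\xi_*(s\otimes s')$ pairs with $\HH^k(\Mb_{2,n})$. By Lemma~\ref{lm:minimal} and \eqref{eq:deligne}, this pairing factors through $W_k\HH^k(\M_{2,n})$. By Poincar\'e duality, the image $\xi_*(S_f\otimes S_{f'})$ thus embeds into a Tate twist of the dual of $W_k\HH^k(\M_{2,n})$. It is of Tate type by Lemma~\ref{lm:tate}.

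In characteristic zero, a tensor product of irreducible finite dimensional representations is semisimple. So the image is a direct sum of powers of the cyclotomic character, and every component of $\xi_*$ is an equivariant pairing of $S_f$ with $S_{f'}$ with values in such a character. If the pairing is not zero, then $S_f$ is a Tate twist of $S_{f'}$. The Hodge--Tate weights force $r=r'$ and the twist to be trivial, and so $f=f'$. In this case Schur's lemma shows that the pairing is a multiple of the determinant $S_f\otimes S_f\to\bigwedge^2S_f$.
\end{proof}

For each $f$ we choose a basis $x,y$ of $S_f$. With $\xi$ as above, Proposition~\ref{prop:relation} gives
\begin{equation}\label{eq:three}
\xi_*(x\otimes x)=\xi_*(y\otimes y)=0,\qquad z_f:=\xi_*(x\otimes y)=-\xi_*(y\otimes x).
\end{equation}
The markings are distributed over the two factors in the same way in both expressions for $z_f$.

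\section{Supports of correlators}\label{sec:support}

The goal of this section is to prove Theorem~\ref{thm:cusp}. We fix a CohFT $\Omega$ on $(V,\eta)$ over a field $K$.

\subsection{Isotropy of the supports}
\begin{df}
The \emph{support} of a multilinear form $T$ on $V$ in a given slot is the subspace of $V^*$ spanned by the linear forms which we obtain by filling all other slots with vectors.
\end{df}

The annihilator of the support consists of the vectors whose insertion in that slot makes $T$ vanish identically. If $T$ is even or odd, then its supports are graded subspaces.

The symmetric group acts on a cusp class $s$ by a character. So the support of $\Omega[s]$ is the same in all slots, and we denote it by $L_s$. By \eqref{eq:sep}, two cusp classes which are glued at one point satisfy
\begin{equation}\label{eq:orth}
\xi_*(s\otimes s')=0\quad\Longrightarrow\quad\eta^\vee(L_s,L_{s'})=0.
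\end{equation}

\begin{prop}\label{prop:support}
Let $x,y$ be the chosen basis of $S_f$, and put $L_f=L_x\cap L_y$.
\begin{enumerate}
\item We have $\eta^\vee(L_f,L_s)=0$ for every cusp class $s$. In particular, $L_f$ is isotropic.
\item In every slot, the support of $\Omega[z_f]$ is contained in $L_f$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:three} and \eqref{eq:orth}, both $L_x$ and $L_y$ are isotropic. Their intersection is thus orthogonal to $L_x+L_y$, and this sum contains $L_s$ for every $s\in S_f$. If $s\in S_{f'}$ with $f'\neq f$, then $L_x$ is orthogonal to $L_s$ by Proposition~\ref{prop:relation} and \eqref{eq:orth}. Since $L_{s+s'}\subset L_s+L_{s'}$, this proves (1).

For (2), we apply \eqref{eq:sep} to both expressions for $z_f$. For homogeneous vectors, we get
\begin{align*}
\Omega[z_f](\bv,\bw)&=\pm\,\eta^\vee\big(\Omega[x](\bv,-),\,\Omega[y](-,\bw)\big)\\
&=\pm\,\eta^\vee\big(\Omega[y](\bv,-),\,\Omega[x](-,\bw)\big).
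\end{align*}
If an entry of $\bv$ is annihilated by $L_x$, then the first line vanishes. If it is annihilated by $L_y$, then the second line vanishes. Hence the support in that slot lies in both $L_x$ and $L_y$. For an entry of $\bw$, we exchange the roles of the two lines.
\end{proof}

\subsection{Proof of the vanishing theorem}
\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Suppose first that $\Gamma$ has a loop at a vertex $v$. The exchange of its two half-edges preserves $\xi_\Gamma$ and changes the sign of $s_v$, so our class is zero.

Now let $\Gamma$ have no loops. By multilinearity, we may assume that each $s_v$ lies in one of the spaces $S_f$. Since $\Gamma$ is connected and has at least two edges, there are distinct edges $e,e'$ with a common vertex $v_1$. Let $v_2$ be the other end of $e$. By Proposition~\ref{prop:relation}, gluing $s_{v_1}$ and $s_{v_2}$ along $e$ gives a multiple of some $z_f$. We glue $e'$ next and claim that the resulting correlator vanishes.

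If $e'$ leads to a third vertex $v_3$, then by \eqref{eq:sep} each entry of this correlator is the pairing of an element of the support of $\Omega[z_f]$ with an element of $L_{s_{v_3}}$. It vanishes by Proposition~\ref{prop:support}.

If $e'$ leads to $v_2$, we use \eqref{eq:loop}. After the other slots are filled, $\Omega[z_f]$ is a bilinear form in the two half-edges of $e'$. By Proposition~\ref{prop:support}(2), it lies in
\[
(L_f\otimes V^*)\cap(V^*\otimes L_f)=L_f\otimes L_f.
\]
Its contraction vanishes because $L_f$ is graded and isotropic.

As $\Omega$ was arbitrary, the class obtained by gluing $e$ and $e'$ is invisible. Lemma~\ref{lm:ideal}(1) takes care of the remaining edges.
\end{proof}

\begin{exa}\label{exa:two}
The equations \eqref{eq:three} alone do not force $\Omega[z_f]$ to vanish. Let $V$ be purely odd, so that $\eta^\vee$ is symplectic and the correlators of cusp classes correspond to homogeneous polynomials. Choose $p,q\in V^*$ with $\eta^\vee(p,q)=1$, and choose $u\neq0$ orthogonal to both. The polynomials $X=pu^{10}$ and $Y=qu^{10}$ have isotropic supports, and $X\circ Y=-Y\circ X$ is a non-zero multiple of $u^{10}\otimes u^{10}$. This is why we need a second edge.
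\end{exa}

\section{Non-vanishing of the invisible classes}\label{sec:nonvanishing}

In this section, we show that Theorem~\ref{thm:cusp} produces non-zero classes. We first pair them with the bielliptic loci, and then we raise the genus and the number of markings.

\subsection{The clutching pullback of the bielliptic class}
Let $g\geq2$ and $r=g+m-1\geq11$. The locus $\Bb_{g,2m}$ has dimension $2g-2+m$ and codimension $r$. Let
\[
\iota:\Mb_{1,r}\times\Mb_{1,r}\longrightarrow\Mb_{g,2m}
\]
glue the first $g-1$ markings of the first curve to the corresponding markings of the second curve. The remaining markings become $1,\dots,m$ and $m+1,\dots,2m$ respectively. The next lemma is the argument of \cite{GP03,vZ18,ACC+25}, and we include the short proof.

\begin{lm}\label{lm:biell}
There is a constant $c>0$ such that for all $s,s'\in S_r$,
\[
\int_{\Mb_{g,2m}}\iota_*(s\otimes s')\cdot[\Bb_{g,2m}]=c\int_{\Mb_{1,r}}s\cdot s'.
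\]
\end{lm}

\begin{proof}
We claim that $\iota^{-1}(\Bb_{g,2m})$ meets $\M_{1,r}\times\M_{1,r}$ exactly in the diagonal. Let $C=E\cup E'$ lie in $\Bb_{g,2m}$, with $E$ and $E'$ smooth. By specialization, $C$ has an involution $\sigma$ which exchanges the markings in pairs and satisfies $\dim\HH^1(C,\mathcal O_C)^\sigma=1$. Recall that $\HH^1(C,\mathcal O_C)$ is an extension of $\HH^1(\mathcal O_E)\oplus\HH^1(\mathcal O_{E'})$ by the first cohomology of the dual graph.

If $\sigma$ preserves $E$ and $E'$, then $m=0$ and $\sigma$ has at least six orbits on the $r$ nodes. The dual graph then has at least five independent invariant cycles, which is impossible. So $\sigma$ exchanges $E$ and $E'$, and the dual graph has no non-zero invariant cycle. Two nodes exchanged by $\sigma$ would give such a cycle. Hence all nodes are fixed, and $\sigma$ is an isomorphism of $r$-pointed curves $E\to E'$. Conversely, at a point of the diagonal the exchange of the two components preserves the smoothing parameter of each node. It therefore extends to a smoothing of $C$, whose quotient has genus one. This proves the claim.

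The diagonal has the expected codimension $r$. So $\iota^*[\Bb_{g,2m}]$ is a positive multiple of its class plus a cycle supported on the boundary. The boundary cycle pairs to zero with $s\otimes s'$, because $s$ and $s'$ are minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biell}]
The assumption on $g+m$ says that $S_r\neq0$. The Poincar\'e pairing is non-degenerate on the isotypic subspace $S_r$, so we can choose $s,s'$ with $\int s\cdot s'\neq0$. The graph of $\iota$ has $g-1\geq2$ edges. Thus $\iota_*(s\otimes s')$ is invisible by Theorem~\ref{thm:cusp}, and it pairs non-trivially with $[\Bb_{g,2m}]$ by Lemma~\ref{lm:biell}.
\end{proof}

From now on, let $x,y$ be a rational basis of $S_{11}$. For $2\leq g\leq12$, we put
\[
z_g=\iota_*(x\otimes y)\in\HH^{2g+20}(\Mb_{g,24-2g}).
\]
By \cite{PT14,Pet16}, the even cohomology of $\Mb_{2,20}$ is tautological outside degree $22$. In particular, $z_2$ is tautological. The other classes $z_g$ arise from $z_2$ by gluing pairs of markings, so they are tautological as well.

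\subsection{Raising the genus}
Let $\pi:\Mb_{12,1}\to\Mb_{12}$ be the forgetful map, and put
\[
\zeta=\pi^*z_{12}\in\HH^{44}(\Mb_{12,1}),\qquad B=\pi^*[\Bb_{12,0}]\in\HH^{22}(\Mb_{12,1}).
\]
The class $\zeta$ is tautological, and it is invisible by Lemma~\ref{lm:ideal}(3). It is minimal by Lemma~\ref{lm:minimal}, since $\pi$ maps every boundary divisor of $\Mb_{12,1}$ to a boundary divisor, compatibly with the clutching maps. As $\pi_*\psi_1=22$, Lemma~\ref{lm:biell} gives
\begin{equation}\label{eq:b}
b:=\int_{\Mb_{12,1}}\psi_1\cdot\zeta\cdot B\neq0.
\end{equation}

\begin{prop}\label{prop:raise}
Let $g\geq13$, and let $\xi:\Mb_{12,1}\times\Mb_{g-12,n+1}\to\Mb_{g,n}$ be the clutching map. If $\theta,\theta'\in\HH^*(\Mb_{g-12,n+1})$ and $\theta$ has degree less than $44$, then
\[
\int_{\Mb_{g,n}}\xi_*(\zeta\otimes\theta)\cdot\xi_*(B\otimes\theta')=-b\int_{\Mb_{g-12,n+1}}\theta\cdot\theta'.
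\]
\end{prop}

\begin{proof}
We apply the excess intersection formula \cite[Appendix~A]{GP03}. The fiber product of $\xi$ with itself parametrizes curves with two unmarked subcurves $C,C'$ of genus $12$, which are cut off by separating nodes $q,q'$. The class $\zeta$ is pulled back from $C$, and $B$ from $C'$.

The component where $C=C'$ has excess class $-\psi_1-\psi'$, where $\psi'$ belongs to the node on the second factor. The term with $\psi'$ vanishes because $\dim\Mb_{12,1}=34$. The term with $\psi_1$ gives the right hand side.

Now let $C\neq C'$. If $q'$ is a singular point of $C$, then $\zeta$ is pulled back to a boundary divisor and the contribution is zero. Otherwise, either $C\subset C'$ or $C'$ lies in the complementary subcurve of $C$. The first case is impossible, since the part of $C'$ outside $C$ would be an unmarked curve of genus zero attached at only two points. In the second case, we integrate over the moduli space $\Mb_{12,1}$ of $C'$. The integrand is the product of $B$, a K\"unneth component of a pullback of $\theta$, and at most one $\psi$-class, which can only occur if $q=q'$. Its degree is less than $22+44+2=68$, so the contribution is zero again.
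\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $3\leq g\leq12$ and $n=24-2g$, we take $\alpha=z_g$ and $\gamma=[\Bb_{g,n}]$. For $(g,n)=(12,1)$, we take $\alpha=\zeta$ and $\gamma=\psi_1B$, see \eqref{eq:b}.

Suppose that $(\alpha,\gamma)$ has been found on $\Mb_{g,n}$ with $n\geq1$. Let $\sigma:\Mb_{g,n}\to\Mb_{g,n+1}$ attach a three-pointed rational curve at the last marking. This is a section of $\pi$, so $\int\sigma_*\alpha\cdot\pi^*\gamma=\int\alpha\cdot\gamma\neq0$. The class $\sigma_*\alpha$ is tautological, and it is invisible by Lemma~\ref{lm:ideal}(1). This settles all cases with $g\leq12$.

For $g\geq13$, we take $\alpha=\xi_*(\zeta\otimes1)$ and $\gamma=\xi_*(B\otimes[\mathrm{pt}])$. Again $\alpha$ is tautological and invisible, and $\int\alpha\cdot\gamma\neq0$ by Proposition~\ref{prop:raise}.
\end{proof}

\begin{rem}
For $g\geq13$, Proposition~\ref{prop:raise} embeds $\HH^{<44}(\Mb_{g-12,n+1})$ into the space of invisible classes. Hence the codimension of the span of the values is unbounded. Taking $\theta\in S_{11}$ shows that there are also classes of odd degree which are not values, for instance on $\Mb_{13,10}$.
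\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:GW}]
Write $\bar\beta$ for the class of $\beta$ modulo torsion. The Novikov ring generated by the symbols $q^{\bar\beta}$ of effective classes is a domain. For each character $\chi:\HH_2(W,\Z)\to\C^*$, the series $\sum_\beta\chi(\beta)q^{\bar\beta}\Omega^W_{g,n,\beta}$ is a CohFT over its field of fractions \cite{KM94,Beh97}. We apply Lemma~\ref{lm:ideal}(2) and take the coefficient of $q^{\bar\beta}$. By varying $\chi$, we separate the finitely many classes with the same image $\bar\beta$.
\end{proof}

\section{Classes which are values}\label{sec:positive}

In this section, we prove Proposition~\ref{prop:positive}. All CohFTs are now defined over $\C$ and have a unit.

\subsection{Sums and products}
A sum of two values is a value of the direct sum of the two theories. For $c\in\C^*$, we can \emph{rescale} a CohFT by replacing $\eta$ with $c^{-1}\eta$ and $\Omega_{g,n}$ with $c^{g-1}\Omega_{g,n}$. Together with the scaling of an insertion, this shows that the values form a vector space. Tensor products of CohFTs show that they form an algebra. By the unit axiom, forgetful pullbacks of values are values.

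All of this also holds for the values of CohFTs with purely even $V$, which we denote by $\mathsf C_{g,n}$. Since $\mathsf C_{g,n}$ is a vector space, a Laurent polynomial which takes its values in $\mathsf C_{g,n}$ has its coefficients in $\mathsf C_{g,n}$.

\subsection{Tautological classes}
\begin{lm}\label{lm:taut}
We have $\RH^*(\Mb_{g,n})\subset\mathsf C_{g,n}$.
\end{lm}

\begin{proof}
Let $\Omega$ be a CohFT on a purely even space $V$. Given $a,a'\in V$ and $l\geq1$, we put $\epsilon=(-1)^{l+1}$ and $\rho(u)=\eta(a',u)a+\epsilon\,\eta(a,u)a'$. The series $R(z)=\exp(t\rho z^l)$ satisfies the symplectic condition. Its unit-preserving Givental action \cite[Section~2]{PPZ15} gives a CohFT whose values are polynomial in $t$. The coefficient of $t$ is
\begin{equation}\label{eq:givental}
-\sum_i\psi_i^l\,\Omega_{g,n}(\dots,\rho v_i,\dots)+\pi_*\big(\psi_{n+1}^{l+1}\,\Omega_{g,n+1}(\bv,\rho\mathbf1)\big)+\sum_\Gamma\frac{\xi_{\Gamma*}\Omega_\Gamma}{|\Aut(\Gamma)|}.
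\end{equation}
Here $\Gamma$ runs over the one-edge graphs, and $\Omega_\Gamma$ has $\Omega$ at the vertices, $\bv$ at the legs and
\[
\frac{\psi^l+\epsilon\,(\psi')^l}{\psi+\psi'}\,\big(a\otimes a'+\epsilon\,a'\otimes a\big)
\]
at the edge. So \eqref{eq:givental} lies in $\mathsf C_{g,n}$.

We first take $\Omega=\Omega'\oplus\Omega''$ with $a\in V'$ and $a'\in V''$, and we rescale $\Omega''$ by $c$. Then the loop does not contribute, and \eqref{eq:givental} is a Laurent polynomial in $c$.

Let $\Omega''$ be the trivial theory of rank one with unit $a'$, and let all $v_i$ lie in $V'$. Every vertex which carries $\Omega''$ then has positive genus. So the coefficient of $c^{-1}$ is
\begin{equation}\label{eq:kappa}
\pi_*\big(\psi_{n+1}^{l+1}\,\Omega'_{g,n+1}(\bv,a)\big)\in\mathsf C_{g,n}.
\end{equation}
If $\Omega'$ is trivial as well, this is $\kappa_l$. We have $\psi_i=\kappa_1-\pi_i^*\kappa_1$, where $\pi_i$ forgets the $i$-th marking, and $\psi_1=\kappa_1$ on $\Mb_{1,1}$. Hence all monomials in $\kappa$- and $\psi$-classes lie in $\mathsf C_{g,n}$.

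It follows that the first two terms of \eqref{eq:givental} always lie in $\mathsf C_{g,n}$, the second one by \eqref{eq:kappa}. Therefore the sum over $\Gamma$ lies in $\mathsf C_{g,n}$ too. Now let $l=1$, let $\Omega'$ and $\Omega''$ be arbitrary, and insert tuples $\bv$ from $V'$ and $\bw$ from $V''$. The coefficient of $c^{g_2-1}$ in this sum is
\[
\xi_*\big(\Omega'_{g_1,n_1+1}(\bv,a)\otimes\Omega''_{g_2,n_2+1}(a',\bw)\big).
\]
So the spaces $\mathsf C_{g,n}$ are closed under pushforward along a separating edge.

Finally, let $l=1$ and let $\Omega,a,a'$ be arbitrary. All terms of \eqref{eq:givental} except the loop are now known to lie in $\mathsf C_{g,n}$. The loop term $\xi_*\Omega_{g-1,n+2}(\bv,a,a')$ thus lies there as well. This finishes the proof, because the pushforwards of monomials in $\kappa$- and $\psi$-classes span the tautological ring \cite[Appendix~A]{GP03}.
\end{proof}

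\subsection{Genus at most one}
\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Only the statement for $g\leq1$ remains. The cohomology in genus zero and the even cohomology in genus one are tautological \cite{Kee92,Pet14}. Cusp classes are minimal, and their degree equals the number of markings, so they are values by \cite{PZ19}. It is therefore enough to see that the odd cohomology of $\Mb_{1,n}$ is spanned by products of tautological classes with forgetful pullbacks of cusp classes.

For odd $k$, the space $W_k\HH^k(\M_{1,n})$ is spanned by the forgetful pullbacks of $S_k$ \cite[Section~2]{CLP23}. By \eqref{eq:deligne}, we are left with the odd classes which are pushed forward from a boundary divisor. Such a divisor must have a component of genus one and a rational tail, and we apply induction on $n$ to the factor of genus one. A forgetful pullback on this factor extends to a forgetful pullback on $\Mb_{1,n}$, if we replace the node by one of the markings of the tail. The projection formula completes the induction.
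\end{proof}

\begin{thebibliography}{CKPPPS26}

\bibitem[ACC+25]{ACC+25}
V.~Arena, S.~Canning, E.~Clader, R.~Haburcak, A.~Q.~Li, S.~C.~Mok, and C.~Tamborini, \textit{Holomorphic forms and non-tautological cycles on moduli spaces of curves}, Selecta Math. (N.S.) 31 (2025).

\bibitem[Beh97]{Beh97}
K.~Behrend, \textit{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem[Can24]{Can24}
S.~Canning, \textit{The tautological ring of $\Mb_{g,n}$ is rarely Gorenstein}, preprint (2024).

\bibitem[CKPPPS26]{CKPPPS26}
S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen, A.~Pixton, and J.~Schmitt, \textit{A new tautological relation on $\Mb_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem[CLP23]{CLP23}
S.~Canning, H.~Larson, and S.~Payne, \textit{The eleventh cohomology group of $\Mb_{g,n}$}, Forum Math. Sigma 11 (2023).

\bibitem[CF06]{CF06}
C.~Consani and C.~Faber, \textit{On the cusp form motives in genus $1$ and level $1$}, in: Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. 45 (2006).

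\bibitem[Del71]{Del71}
P.~Deligne, \textit{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki 1968/69, Lecture Notes in Math. 179 (1971).

\bibitem[Del74]{Del74}
P.~Deligne, \textit{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[GP03]{GP03}
T.~Graber and R.~Pandharipande, \textit{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem[Kee92]{Kee92}
S.~Keel, \textit{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[KM94]{KM94}
M.~Kontsevich and Yu.~Manin, \textit{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem[LP09]{LP09}
M.~Levine and R.~Pandharipande, \textit{Algebraic cobordism revisited}, Invent. Math. 176 (2009).

\bibitem[PPZ15]{PPZ15}
R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \textit{Relations on $\Mb_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

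\bibitem[PZ19]{PZ19}
R.~Pandharipande and D.~Zvonkine, \textit{Cohomological field theories with non-tautological classes}, with an appendix by D.~Petersen, Ark. Mat. 57 (2019).

\bibitem[Pet14]{Pet14}
D.~Petersen, \textit{The structure of the tautological ring in genus one}, Duke Math. J. 163 (2014).

\bibitem[Pet15]{Pet15}
D.~Petersen, \textit{Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. 275 (2015).

\bibitem[Pet16]{Pet16}
D.~Petersen, \textit{Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. 152 (2016).

\bibitem[PT14]{PT14}
D.~Petersen and O.~Tommasi, \textit{The Gorenstein conjecture fails for the tautological ring of $\Mb_{2,n}$}, Invent. Math. 196 (2014).

\bibitem[Rib77]{Rib77}
K.~Ribet, \textit{Galois representations attached to eigenforms with Nebentypus}, in: Modular functions of one variable V, Lecture Notes in Math. 601 (1977).

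\bibitem[Tel12]{Tel12}
C.~Teleman, \textit{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem[Vog11]{Vog11}
P.~Vogel, \textit{Algebraic structures on modules of diagrams}, J. Pure Appl. Algebra 215 (2011).

\bibitem[vZ18]{vZ18}
J.~van Zelm, \textit{Nontautological bielliptic cycles}, Pacific J. Math. 294 (2018).

\end{thebibliography}

\end{document}
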